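# Ruan's conjecture for transversal $A_n$ singularities via $2\times2$ minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perroni's thesis proves Ruan's cohomological crepant resolution conjecture for transversal $A_1$ singularities. Under extra hypotheses it also proves a modified form for transversal $A_2$ singularities. We give a short proof that covers every $A_n$ and needs no extra hypotheses. The quantum corrected product and the Chen–Ruan product are each determined by the vanishing of the $2\times2$ minors of a $2\times(n+1)$ matrix. At a primitive $(n+1)$-th root of unity, the two matrices differ by column operations.

## 1. Statement and context

Cohomology has complex coefficients, and $r=n+1\ge2$.

Let $Y$ be a complex projective variety with *transversal $A_n$ singularities*. This means that its singular locus $S$ is smooth and connected, and that along $S$ the variety is analytically locally $\mathbb C^{\dim S}\times\mathbb C^2/\mu_r$. Let $\mathcal Y$ be the associated orbifold, $\mathcal S\subset\mathcal Y$ the suborbifold over $S$, and $N$ its normal bundle. Put $\kappa=c_1(N)\in H^2(S)$.

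As in [P1], we assume *trivial monodromy*: the stabilizers along $S$ can be identified with $\mu_r$ so that $g\in\mu_r$ acts on $N$ with eigenvalues $g,g^{-1}$. For $n=1$ this is automatic. For $n\ge2$ it gives an eigenbundle decomposition $N=N_+\oplus N_-$, and we put $u=c_1(N_+)$ and $v=c_1(N_-)$. The Chen–Ruan cohomology [CR] is
$$H^*_{CR}(\mathcal Y)=H^*(Y)\oplus\bigoplus_{a=1}^nH^{*-2}(S)\,e_a,$$
where $e_a$ is the unit class of the sector of $e^{2\pi ia/r}$.

Let $\rho:Z\to Y$ be the crepant resolution, obtained by repeatedly blowing up the singular locus. Locally it is the product of $\mathbb C^{\dim S}$ with the minimal resolution of $\mathbb C^2/\mu_r$. Its exceptional divisors form a chain $E_1,\dots,E_n$, numbered from the end corresponding to $N_+$. Each $\pi_l:E_l\to S$ is a $\mathbb P^1$-fibration, with fibre class $\beta_l$. The number $E_l\cdot\beta_m$ is $-2$ if $l=m$, is $1$ if $|l-m|=1$, and is $0$ otherwise. For $\alpha\in H^*(S)$, let $\alpha E_l\in H^*(Z)$ be the push-forward of $\pi_l^*\alpha$.

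The *quantum corrected ring* $H^*(Z)(q_1,\dots,q_n)$ is defined by the Poincaré pairing and the three-point function
$$\langle\gamma_1,\gamma_2,\gamma_3\rangle=\int_Z\gamma_1\gamma_2\gamma_3+\sum_{\Gamma}\langle\gamma_1,\gamma_2,\gamma_3\rangle_{0,\Gamma}\;q^\Gamma .$$
Here $\Gamma=\sum d_l\beta_l\ne0$ with $d_l\ge0$, $q^\Gamma=\prod q_l^{d_l}$, and the coefficients are genus zero Gromov–Witten invariants. For $1\le j<k\le r$ put $\beta_{jk}=\beta_j+\dots+\beta_{k-1}$.

**Theorem.**

**(a)** *The three-point function is rational in $q$, and regular wherever all $q^{\beta_{jk}}\neq1$. Let $\zeta$ be a primitive $r$-th root of unity, and let $\theta^r=-1$. Then*
$$\rho^*\delta\mapsto\delta,\qquad \alpha E_l\mapsto\alpha\sum_{a=1}^n\theta^a(\zeta^a-1)\,\zeta^{al}\,e_a \tag{1}$$
*is an isomorphism of graded rings $H^*(Z)(\zeta,\dots,\zeta)\to H^*_{CR}(\mathcal Y)$.*

**(b)** *Let $n=2$ and $\kappa\ne0$. A ring isomorphism $H^*(Z)(q_1,q_2)\to H^*_{CR}(\mathcal Y)$ of the symmetric form*
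$$\rho^*\delta\mapsto\delta,\qquad\alpha E_1\mapsto\alpha(\lambda e_1+\mu e_2),\qquad\alpha E_2\mapsto\alpha(\mu e_1+\lambda e_2),\qquad\lambda,\mu\in\mathbb C,$$
*exists if and only if $q_1=q_2=e^{\pm2\pi i/3}$.*

The case $n=1$ of (a) is Ruan's original conjecture [R] for these orbifolds. That case and part (b) are the main results of the thesis [P1, Ch. 6]. The condition $\kappa\neq0$ is implicit there. It is needed for "only if", since for $\kappa=0$ the ring does not depend on $q$ (Lemma 3).

### Previous proofs

Perroni [P1, P2] describes the $E_l$ as explicit projective bundles and computes the cup product of $Z$. He then computes the Gromov–Witten invariants and solves for an isomorphism. For $n\geq2$ he deforms $Z$ itself, and the thesis assumes that $\det N$ is sufficiently ample and that $H^2(Z,T_Z)=H^1(S,T_S)=0$. The case of general $n$ is [P2, Conj. 1.9]. For $\zeta=e^{2\pi i/r}$, the map proposed there is (1) with $\theta=e^{-\pi i/r}$.

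Coates, Corti, Iritani and Tseng [CCIT] proved the torus-equivariant crepant resolution conjecture for $[\mathbb C^2/\mu_r]$, and noted that it establishes Perroni's conjecture. They use mirror theorems on both sides and analytic continuation of solutions of Picard–Fuchs equations.

The most elementary comparison I know is that of Li and Perroni [LP]. They treat all ADE surfaces $[\mathbb C^2/G]$, equivariantly for the scalar action, which corresponds to $u=v$. They start from the Bryan–Gholampour formula for the quantum product [BG], and in type $A$ they finish with a Fourier–cotangent identity.

### What is new

The contribution is the proof, chiefly the comparison in §5. It starts from the fact that certain pairs of divisors are disjoint, and obtains the whole multiplication table by column operations. It computes no triple intersection of exceptional divisors and evaluates no trigonometric sum. It uses no localization, mirror symmetry or deformation theory of $Z$. No result of the papers above is used.

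Several ingredients are borrowed ideas, proved below in the form needed.

- Reduction to the normal cone is familiar from work on flops [LLW].
- Counting curves on Brieskorn's simultaneous resolution [Br] is the method of Bryan, Katz and Leung [BKL], also used in [BG, M].
- The relations (9) are the $A_n$ case of the quantum relations for hypertoric varieties found by McBreen and Shenfeld [MS].

### Standard tools

We use three facts about genus zero stable maps of nonzero class $\Gamma$.

**(T1) Forgetting a point** [B]. If $p$ forgets a marked point, then $p_*[\,\cdot\,]^{\rm vir}=0$, and $p_*(\mathrm{ev}^*D\cap[\,\cdot\,]^{\rm vir})=(D\cdot\Gamma)[\,\cdot\,]^{\rm vir}$ for $D\in H^2$.

**(T2) Base change** [BF, Prop. 7.2]. Let $X\to U$ be a smooth morphism of smooth quasi-projective varieties. The virtual class of stable maps to its fibres commutes with pull-back along smooth morphisms $U'\to U$ and inclusions of smooth subvarieties $U'\subset U$. In genus zero this class is also the virtual class for the target $X$, because $H^1(C,\mathcal O_C)=0$.

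**(T3) Multiple covers** [CK, Thm. 9.2.3]. The degree $d$ covers of a smooth rational curve with normal bundle $\mathcal O(-1)^{\oplus2}$ in a threefold contribute $1/d^3$.

The only enumerative input is (T3), and §7 derives it from our relations as well.

## 2. Each ring is determined by two forms

Both three-point functions have the following shape. There is an $n$-dimensional space $V$ with a symmetric bilinear form $(\,,)$ and a symmetric trilinear form $T:V^3\to H^2(S)$. For $\delta_i\in H^*(Y)$, $\alpha_i\in H^*(S)$ and $D_i\in V$,
$$\begin{aligned}
\langle\delta_1,\delta_2,\delta_3\rangle&=\textstyle\int_Y\delta_1\delta_2\delta_3,\\
\langle\delta_1,\delta_2,\alpha_3D_3\rangle&=0,\\
\langle\delta_1,\alpha_2D_2,\alpha_3D_3\rangle&=(D_2,D_3)\textstyle\int_S\delta_1\alpha_2\alpha_3,\\
\langle\alpha_1D_1,\alpha_2D_2,\alpha_3D_3\rangle&=\textstyle\int_S\alpha_1\alpha_2\alpha_3\,T(D_1,D_2,D_3).
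\end{aligned}\tag{2}$$

**The orbifold.** Here $V$ is spanned by the $e_a$, and
$$(e_a,e_b)=\begin{cases}1/r&a+b=r,\\0&\text{otherwise,}\end{cases}\qquad
T(e_a,e_b,e_c)=\begin{cases}v/r&a+b+c=r,\\u/r&a+b+c=2r,\\0&\text{otherwise.}\end{cases}\tag{3}$$
In particular $T=0$ when $n=1$.

To check this, recall the definition. For three group elements with product $1$, one integrates over their common fixed locus against the Euler class of $(H^1(\Sigma,\mathcal O_\Sigma)\otimes T_{\mathcal Y})^{\mu_r}$. Here $\Sigma\to\mathbb P^1$ is the $\mu_r$-cover with these three monodromies. Integration over $\mathcal S$ is $\frac1r\int_S$.

For a character $\chi$, the invariant part of $\mathcal O_\Sigma\otimes\chi$ is the sheaf $\mathcal O_{\mathbb P^1}(-m)$, where $m\in\{0,1,2\}$ is the sum of the three ages on $\chi$. Its $H^1$ is one-dimensional for $m=2$ and zero otherwise. The case $m=2$ requires all three elements to be nontrivial. Then $m=0$ on $T_S$, $m=(a+b+c)/r$ on $N_+$, and $m=3-(a+b+c)/r$ on $N_-$. This gives (2) and (3).

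**The resolution.** Here $V$ is spanned by the $E_l$, and $\delta$ stands for $\rho^*\delta$. For $D=\sum c_lE_l$ write
$$\int_{D/S}\gamma=\sum_l c_l\,\pi_{l*}(\gamma|_{E_l})\in H^*(S).$$

A stable map of class $\Gamma$ is contracted by $\rho$ to a point of $S$. This gives a proper map $\phi:\overline M_{0,0}(Z,\Gamma)_{\rm red}\to S$. Since $K_Z\cdot\Gamma=0$, the virtual dimension is $\dim Z-3=\dim S-1$. So we obtain a divisor class
$$\nu_\Gamma=\phi_*[\overline M_{0,0}(Z,\Gamma)]^{\rm vir}\in H^2(S).$$

Any $\alpha\in H^*(S)$ extends to a neighbourhood of $S$ in $Y$. Over that neighbourhood $\alpha D=\rho^*\alpha\cup D$. Hence $\mathrm{ev}_i^*(\alpha D)=\phi^*\alpha\cup\mathrm{ev}_i^*D$, and similarly $\mathrm{ev}_i^*\rho^*\delta=\phi^*(\delta|_S)$. The projection formula and (T1) now give (2), with $(D,E_l)=D\cdot\beta_l$ and
$$T(D_1,D_2,D_3)=\int_{D_3/S}D_1D_2+\sum_\Gamma(D_1\cdot\Gamma)(D_2\cdot\Gamma)(D_3\cdot\Gamma)\,\nu_\Gamma\,q^\Gamma. \tag{4}$$

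**Lemma 1.** *Suppose that, at some value of $q$, linear combinations $\epsilon_1,\dots,\epsilon_n$ of the $E_l$ satisfy (3) in place of $e_1,\dots,e_n$. Then $\delta\mapsto\rho^*\delta$, $\alpha e_a\mapsto\alpha\epsilon_a$ is a graded ring isomorphism $H^*_{CR}(\mathcal Y)\to H^*(Z)(q)$.*

*Proof.* The map preserves degrees, the unit and, by (2), the three-point function. So it preserves the Poincaré pairing $\langle1,\cdot,\cdot\rangle$. That pairing is nondegenerate, so the map is injective.

The fibres of $\rho$ are points or chains of $n$ rational curves. Thus the only nonzero direct images of $\mathbb C_Z$ are $\rho_*\mathbb C=\mathbb C_Y$ and $R^2\rho_*\mathbb C=\mathbb C_S^{\,n}$. The Leray spectral sequence gives $\dim H^*(Z)\le\dim H^*(Y)+n\dim H^*(S)$, so the map is bijective. On each side the product is determined by the pairing and the three-point function. ∎

## 3. Reduction to a cone

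Formula (4) also makes sense for quasi-projective $Y$. One uses the stable maps that are contracted by $\rho$ and have intersection numbers $E_l\cdot\Gamma$ with the $E_l$. Their moduli space is proper over $S$.

**Lemma 2.** *The form $T$ does not change when $Y$ is replaced by the coarse space $Y_0$ of the total space of $N$.*

*Proof.* Deform $\mathcal Y$ to the normal bundle of $\mathcal S$. That is, blow up $\mathcal S\times0$ in $\mathcal Y\times\mathbb A^1$ and remove the strict transform of $\mathcal Y\times0$. Let $\tau$ be the coordinate on $\mathbb A^1$. A linear chart $(s,\xi,\eta)$ of $\mathcal Y$, with $\mathcal S=\{\xi=\eta=0\}$, gives a chart $(s,\xi/\tau,\eta/\tau,\tau)$ of the deformation.

So the coarse space of the deformation has transversal $A_n$ singularities along $S\times\mathbb A^1$, and is locally a product over $\mathbb A^1$. Its crepant resolution is smooth over $\mathbb A^1$. The fibre over $1$ is $Z$, and the fibre over $0$ is the resolution $Z_0$ of $Y_0$.

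Each coefficient of (4) for the total space is a class in $H^2(S\times\mathbb A^1)=H^2(S)$. It restricts to the corresponding coefficient for each fibre. This follows from base change for fibre integration for the first term, and from (T2) for the others. ∎

It therefore suffices to find $\epsilon_a$ satisfying (3) on $Z_0$.

We may also assume that $N=N_+\oplus N_-$ when $n=1$, by the splitting principle. Pull the cone back along the $\mathbb P^1$-fibration of lines in $N$. This is injective on $H^*(S)$, and compatible with (4) by (T2). Now $N$ is an extension of line bundles. Scaling the extension class to zero gives a family over $\mathbb A^1$, along which $T$ is constant as in Lemma 2.

The line bundles $N_+^r$, $N_-^r$ and $K=N_+\otimes N_-$ descend to $S$, and have Chern classes $ru$, $rv$ and $\kappa$. If $x,y,z$ are their tautological sections, then
$$Y_0=\{xy=z^r\}\subset N_+^r\oplus N_-^r\oplus K.$$

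## 4. The curves in the cone

Let $U$ be the total space of $K^{\oplus r}\to S$, with tautological sections $t_1,\dots,t_r$. Consider the family of affine surfaces
$$W=\Big\{xy=\prod_{i=1}^r(z-t_i)\Big\}\longrightarrow U.$$
Put $f_l=x/\prod_{i\le l}(z-t_i)$, so that $f_0=x$ and $f_r=1/y$. Let $\widetilde W$ be the closure of the graph of $(f_1,\dots,f_n)$, where $f_l$ is viewed as a rational map to $\mathbb P(N_+^r\oplus K^l)$.

The open sets $\{f_{j-1}\ne\infty,\ f_j\ne0\}$, for $1\le j\le r$, cover $\widetilde W$: at a given point, take the least $j\ge1$ with $f_j\neq0$. On the $j$-th set put $\xi_j=f_{j-1}$ and $\eta_j=1/f_j$. Then
$$z=t_j+\xi_j\eta_j,\qquad f_l=\xi_j\prod_{l<i<j}(z-t_i)\ \ (l<j),\qquad 1/f_l=\eta_j\prod_{j<i\le l}(z-t_i)\ \ (l\ge j).$$
So $\xi_j,\eta_j$ are coordinates relative to $U$, and $\widetilde W\to U$ is smooth. Its fibres have trivial canonical bundle, since $d\xi_j\wedge d\eta_j=dx\wedge dz/x$ for every $j$. Over the zero section $t=0$ we get
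$$x=\xi_j^{\,j}\eta_j^{\,j-1},\qquad y=\xi_j^{\,r-j}\eta_j^{\,r-j+1},\qquad z=\xi_j\eta_j. \tag{5}$$
These are the usual charts of the minimal resolution, so $\widetilde W|_{t=0}=Z_0$. The map $f_l$ has degree $1$ on $\beta_l$ and degree $0$ on the other $\beta_m$.

**Lemma 3.** *If $\Gamma=d\beta_{jk}$, then $\nu_\Gamma=\kappa/d^3$. For all other $\Gamma$, $\nu_\Gamma=0$.*

*Proof.* For $\Gamma=\sum d_l\beta_l$, let $M$ be the space of genus zero stable maps to fibres of $\widetilde W\to U$ on which each $f_l$ has degree $d_l$. Since $W$ is affine over $U$, such a map lies over a single point of $W$, at which some $f_l$ is undefined. At such a point $x=y=0$ and $z=t_j=t_k$ for some $j<k$.

Therefore $M$ is proper over $U$, with image in the union of the divisors $H_{jk}=\{t_j=t_k\}$. Its virtual dimension is $\dim\widetilde W-3=\dim U-1$. So $[M]^{\rm vir}$ pushes forward to a cycle $\sum m_{jk}[H_{jk}]$ on that union.

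To find $m_{jk}$, restrict to a general affine line $\ell$ in a fibre of $U\to S$. It meets these divisors transversally and at distinct points. By (T2), $m_{jk}$ is the virtual number of maps to the threefold $\widetilde W|_\ell$ that lie over $\ell\cap H_{jk}$.

Over that point $W|_\ell$ has one node, $xy=(z-t_j)(z-t_k)\cdot\text{unit}$. Near the node, $f_l$ is a unit times $x/(z-t_j)$ if $j\le l<k$, and is a morphism to $\mathbb P^1$ otherwise. So $\widetilde W|_\ell$ is the standard small resolution of the node. Its exceptional curve has normal bundle $\mathcal O(-1)^{\oplus2}$ and the same degrees as $\beta_{jk}$. By (T3), $m_{jk}=1/d^3$ if $\Gamma=d\beta_{jk}$, and $m_{jk}=0$ otherwise.

Finally, $H_{jk}$ is the zero locus of the section $t_j-t_k$ of $K$, so its class is $\kappa$. Restricting to $t=0$ and applying (T2) proves the lemma. ∎

Together with §2 and Lemma 2, this also proves the formula for the Gromov–Witten invariants of $Z$ conjectured in [P1, §5.1].

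## 5. The minors: proof of (a)

In the charts (5), $E_j=\{\xi_j=0\}$ and $E_{j-1}=\{\eta_j=0\}$. The same equations define two noncompact divisors $E_0$ and $E_r$ of $Z_0$, which extend the chain at its ends. For $1\le j\le r$, cut the extended chain in two:
$$A_j=E_0+\dots+E_{j-1},\qquad B_j=E_j+\dots+E_r.$$
By (5), the divisors of $z$, $y$ and $x$ are $\sum E_l$, $\sum(r-l)E_l$ and $\sum lE_l$. So in $H^2(Z_0)$,
$$A_j+B_j=\kappa,\qquad\sum_jA_j=rv,\qquad\sum_jB_j=ru. \tag{6}$$
For $j<k$ the divisors $A_j$ and $B_k$ are disjoint. This and the intersection numbers of the chain give, for $j<k$,
$$A_jB_k=0,\qquad A_i\cdot\beta_{jk}=-B_i\cdot\beta_{jk}=\delta_{ij}-\delta_{ik}. \tag{7}$$

Put $h(Q)=\sum_{d\ge1}Q^d=Q/(1-Q)$. For $D,D'\in H^2(Z_0)$ define
$$D*D'=DD'+\kappa\sum_{j<k}(D\cdot\beta_{jk})(D'\cdot\beta_{jk})\,h(q^{\beta_{jk}})\,(A_k-A_j)\in H^4(Z_0). \tag{8}$$
This product is symmetric and bilinear. It equals the cup product if one factor comes from $S$. Since $A_k-A_j=E_j+\dots+E_{k-1}$, formula (4) and Lemma 3 say that
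$$T(D_1,D_2,D_3)=\int_{D_3/S}D_1*D_2\qquad(D_i\in V).$$
This proves the assertions of rationality and regularity in (a).

**The relations.** Let $j<k$ and $Q=q^{\beta_{jk}}$. By (7), only the term $(j,k)$ of (8) contributes to $A_j*B_k$, and
$$A_j*B_k=h(Q)\,\kappa\,(A_k-A_j).$$
By (6),
$$A_k*B_j-A_j*B_k=A_k*(\kappa-A_j)-A_j*(\kappa-A_k)=\kappa\,(A_k-A_j).$$
So $A_k*B_j=(1+h(Q))\,\kappa\,(A_k-A_j)$. Since $h(Q)=Q\,(1+h(Q))$, we obtain
$$A_j*B_k=q^{\beta_{jk}}\,A_k*B_j. \tag{9}$$

**Column operations.** Set $q_1=\dots=q_n=\zeta$ and $w_j=\theta\zeta^j$. Then $w_1,\dots,w_r$ are the roots of $w^r=-1$, and $q^{\beta_{jk}}=w_k/w_j$. So (9) says that the $2\times2$ minors of
$$\begin{pmatrix}w_1A_1&w_2A_2&\cdots&w_rA_r\\-B_1&-B_2&\cdots&-B_r\end{pmatrix}$$
vanish for the product $*$. By bilinearity, the same holds for any matrix whose columns are linear combinations of these. Define
$$\epsilon_a=\frac1r\sum_jw_j^{-a}A_j\quad(0\le a<r),\qquad\epsilon_a=-\frac1r\sum_jw_j^{-a}B_j\quad(0<a\le r).$$
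For $0<a<r$ we have $\sum_jw_j^{-a}=0$. Hence the two definitions agree by (6), and $\epsilon_a\in V$ because $E_0$ cancels. Also by (6), $\epsilon_0=v$ and $\epsilon_r=u$.

For $a=1,\dots,r$, combine the columns with weights $w_j^{-a}/r$. The result is the Hankel matrix
$$\begin{pmatrix}v&\epsilon_1&\cdots&\epsilon_{n-1}&\epsilon_n\\\epsilon_1&\epsilon_2&\cdots&\epsilon_n&u\end{pmatrix}.$$
Its minors vanish, so $\epsilon_a*\epsilon_b$ depends only on $a+b$. Therefore
$$\epsilon_a*\epsilon_b=\begin{cases}v\,\epsilon_{a+b}&a+b<r,\\uv&a+b=r,\\u\,\epsilon_{a+b-r}&a+b>r.\end{cases}\tag{10}$$

**Conclusion.** Fourier inversion gives $A_j=\sum_{a=0}^nw_j^a\epsilon_a$. So for $1\le l\le n$,
$$E_l=A_{l+1}-A_l=\sum_{a=1}^n(w_{l+1}^a-w_l^a)\,\epsilon_a. \tag{11}$$
In particular $\epsilon_1,\dots,\epsilon_n$ is a basis of $V$. By (7) and $w_j^r=-1$,
$$(\epsilon_a,E_l)=\epsilon_a\cdot\beta_l=\frac1r\big(w_l^{-a}-w_{l+1}^{-a}\big)=\frac1r\big(w_{l+1}^{r-a}-w_l^{r-a}\big).$$
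Comparing with (11), the linear form $(\epsilon_a,\cdot)$ is $1/r$ times the coefficient of $\epsilon_{r-a}$. This is the first half of (3).

Applying $\int_{\epsilon_c/S}$ to (10) gives $v\,(\epsilon_{a+b},\epsilon_c)$, $0$ and $u\,(\epsilon_{a+b-r},\epsilon_c)$ in the three cases. This is the second half of (3).

Lemma 1 now gives a ring isomorphism. By (11), its inverse is (1). ∎

## 6. Proof of (b)

For $n=2$ and $\theta=-\zeta$, the map (1) is symmetric, with $(\lambda,\mu)=(\zeta^2-1,\,1-\zeta)$. This proves "if".

For the converse, consider the three values $T(D,D,D)$ for $D=E_1,\,E_2,\,E_1+E_2$. By (4) and Lemma 3, they form a constant vector plus
$$\kappa\begin{pmatrix}-8&1&-1\\1&-8&-1\\-1&-1&-8\end{pmatrix}\begin{pmatrix}h(q_1)\\h(q_2)\\h(q_1q_2)\end{pmatrix}.$$
The matrix is diagonally dominant, hence invertible, and $\kappa\ne0$. So the ring is defined exactly when $q_1,q_2,q_1q_2\neq1$, and these three values determine $(q_1,q_2)$.

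A symmetric isomorphism preserves the integral, hence the three-point function. By (2) and Poincaré duality on $S$, it preserves $(\,,)$ and $T$. Preserving $(\,,)$ means
$$\lambda\mu=-3,\qquad\lambda^2+\mu^2=3.$$
These equations have four solutions, namely $\{\lambda,\mu\}=\{\zeta^2-1,\,1-\zeta\}$ with $\zeta=e^{\pm2\pi i/3}$. They also give $\lambda^2+\lambda\mu+\mu^2=0$, so $\lambda^3=\mu^3$.

By (3), the three values of $T$ must then be $\lambda^3\kappa/3$, $\lambda^3\kappa/3$ and $(\lambda+\mu)^3\kappa/3$. They do not change when $\lambda$ and $\mu$ are exchanged. By the "if" part, they are therefore the values at $(\zeta,\zeta)$. Hence $q_1=q_2=\zeta$. ∎

## 7. Complement: the relations imply the multiple cover formula

The proof is complete, but the citation (T3) can be replaced by associativity of the quantum product. For related uses of associativity, compare [G].

The contribution in (T3) is the Euler number $m_d$ of the bundle on $\overline M_{0,0}(\mathbb P^1,d)$ with fibres $H^1(C,f^*\mathcal O(-1)^{\oplus2})$. So it depends only on $d$, and $m_1=1$. If we leave the $m_d$ unknown, Lemma 3 gives $\nu_{d\beta_{jk}}=m_d\kappa$. In (8) we then take $h(Q)=\sum d^3m_dQ^d$, and (9) becomes
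$$A_j*B_k=g(q^{\beta_{jk}})\,A_k*B_j,\qquad g=\frac h{1+h}=Q+O(Q^2).$$

The evaluation maps for contracted curves in $Z_0$ are proper, so these curves define an associative quantum product on $H^*(Z_0)[[q]]$. On divisors this product is (8). Indeed, by (T1), the classes $\mathrm{ev}_*[\overline M_{0,1}(Z_0,\Gamma)]^{\rm vir}$ and $\nu_\Gamma\sum d_lE_l$ have the same integrals against all $\alpha$ and $\alpha E_l$ with $\alpha\in H^*(S)$. These span $H^*(Z_0)$ by Leray–Hirsch.

Take $r=3$, $S=\mathbb P^2$, $N_+=\mathcal O(1)$ and $N_-=\mathcal O$. Then
$$g(q_1q_2)\,A_3*B_1*B_2=A_1*B_2*B_3=g(q_1)\,A_2*B_1*B_3=g(q_1)g(q_2)\,A_3*B_1*B_2.$$
By (6) and (7), the constant term of $A_3*B_1*B_2$ is $\kappa^2E_2$. It is nonzero, because its integral over $E_2$ is $-2$. So $g(q_1q_2)=g(q_1)g(q_2)$, and the coefficient of $q_2$ gives $g(q_1)=q_1$. Hence $h(Q)=Q/(1-Q)$, that is, $m_d=1/d^3$.
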